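\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*,label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wun}{\mathbf{1}}
\newcommand{\Ccat}{\mathscr{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Yo}{Y^{\mathrm{opp}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Gr}[3]{\operatorname{Gr}\binom{#3}{#1,#2}}
\newcommand{\gv}{Grothendieck-Verdier}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
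\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\title[Grothendieck-Verdier duality from locality]
{Grothendieck-Verdier duality for vertex operator algebra module categories from locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, Lentner, Schweigert and Wood showed that a Huang-Lepowsky-Zhang tensor
category of modules over a vertex operator algebra $V$ is ribbon \gv{}, with
dualising object $V'$, whenever it is closed under contragredients. Their proof
rests on the theory of adjoint logarithmic intertwining operators. We give a
direct proof, in the same generality, which needs neither adjoint intertwining
operators nor the M\"obius conjugation computations behind them. The Jacobi
identity for an intertwining operator with values in $V'$ splits into two
locality conditions. Each is solved by inserting the vacuum vector, and the
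agreement of the two solutions is the defining equation of an invariant pairing.
\end{abstract}

\maketitle

\section{Introduction}

Modules over a vertex operator algebra $V$ admit two operations of rather
different origin. The tensor product $M\boxtimes N$ of Huang, Lepowsky and Zhang
\cite{HLZ} is defined through intertwining operators, while the contragredient
$M'$ is a gradewise dual on which $V$ acts through the inversion
$x\mapsto x^{-1}$. The categorical notion that ties them together is that of a
$*$-autonomous or \gv{} category \cite{Bar,BD}. Indeed, Allen, Lentner,
Schweigert and Wood proved in \cite[Theorem 2.12]{ALSW} that a tensor category
of $V$-modules which is closed under contragredients is ribbon \gv{}. This
structure has since become a starting point for work on rigidity, see, for
example, \cite{CMSY,McR26}.

The substance of the theorem is a natural isomorphism
\begin{equation}\label{eq:goal}
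  \Hom(M\boxtimes N,V')\cong\Hom(M,N').
\end{equation}
In \cite{ALSW} it is deduced in a few lines from the fact that an intertwining
operator of type $\binom{P}{M,N}$ has an adjoint of type $\binom{N'}{M,P'}$
\cite[Part II, Proposition 3.46]{HLZ}. The work lies in that result, which
extends \cite[Section 5.5]{FHL} and \cite[Proposition 7.3]{HL} to the
logarithmic setting. One transforms all three terms of the Jacobi identity under
inversion, using a formula for conjugating a field by $\ee^{xL_1}$, and then
verifies the $L_{-1}$-derivative property and the invertibility of the
construction by further computations. Recent treatments, such as \cite{GY}, also
go through adjoints. Alternatively, one may think of intertwining operators as
conformal blocks \cite{Ari}, but then one has to establish coordinate
independence and propagation of vacua \cite{FBZ}.

The purpose of this paper is to show that \eqref{eq:goal} is easier than the
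general facts from which it has been derived. An intertwining operator of type
$\binom{V'}{M,N}$ is a trilinear form on $V\times M\times N$. Its Jacobi identity
is equivalent to two locality conditions, one between $V$ and $N$ and one between
$V$ and $M$. Both involve $V$, so both can be solved by inserting the vacuum.
After a linear change of the vectors in $M$ and $N$, the two solutions are
\begin{equation}\label{eq:two}
  \bigl(m,\Yo(v,-1)n\bigr)\qquad\text{and}\qquad \bigl(Y(v,-1)m,n\bigr),
\end{equation}
for one and the same pairing of $M$ with $N$. They agree exactly when this
pairing is invariant, that is, when it comes from a homomorphism $M\to N'$.

Beyond the hypotheses of the theorem, the argument uses only the residue theorem
on the Riemann sphere and three immediate consequences of the module axioms:
scaling, translation and weak associativity. That contragredients are modules and
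that the category is braided monoidal with a twist belongs to the setting of the
theorem, here as in \cite{ALSW}. The former fact is itself proved by a M\"obius
computation. The earlier proof needs such a computation a second time, for
logarithmic intertwining operators, whereas ours does not.

Several of the ingredients have appeared before. The evaluation of intertwining
operators at $z=1$ is \cite[Part III, Proposition 4.8]{HLZ}, and the splitting of
the Jacobi identity into weak commutativity and weak associativity is standard
\cite[Chapters 3 and 4]{LL}. The local forms used below are close to Li's
generalised intertwining operators and regular representations
\cite{LiHom,LiReg}, and recovering a local field from its value on the vacuum is
the idea of Goddard's uniqueness theorem \cite{God}. We prove the versions that
we need. A formula for the invariant pairing attached to an intertwining operator
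was given by McRae \cite[Proposition 3.12]{McR14}, following Li
\cite[Remark 2.9]{Li94}, for self-contragredient $V$; its invariance is proved
there by means of adjoints. What is new, as far as we know, is the derivation of
\eqref{eq:goal} by comparing the two expressions \eqref{eq:two}.

The paper is organised as follows. Section~\ref{sec:frame} fixes the definitions
and states the result as Theorem~\ref{thm:main}. Section~\ref{sec:proof} proves it
in three steps.
\begin{itemize}
\item Lemma~\ref{lem:split} replaces the axioms of an intertwining operator by
  two locality conditions.
\item Lemma~\ref{lem:vac} solves a single locality condition.
\item Proposition~\ref{prop:pair} compares the two solutions.
\end{itemize}

\section{The categorical setting}
\label{sec:frame}

In this section we collect the notions that enter the statement of the theorem.
For background on vertex operator algebras we refer to \cite{LL}.

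\subsection{Ribbon \gv{} categories}

\begin{defn}[Boyarchenko-Drinfeld \cite{BD}]
  Let $\Ccat$ be a monoidal category. An object $K$ is \emph{dualising} if there
  are an anti-equivalence $D$ of $\Ccat$ and bijections
  $\Hom(M\otimes N,K)\cong\Hom(M,DN)$, natural in $M$ and $N$. The pair
  $(\Ccat,K)$ is then a \emph{\gv{} category} with \emph{dualising functor} $D$.
  If $\Ccat$ has a braiding $c$, a \emph{twist} is a natural automorphism
  $\theta$ of the identity functor which is trivial on the unit and satisfies
  $\theta_{M\otimes N}=c_{N,M}\circ c_{M,N}\circ(\theta_M\otimes\theta_N)$.
  A braided \gv{} category with a twist is \emph{ribbon} if
  $D(\theta_M)=\theta_{DM}$ for all $M$.
\end{defn}

\subsection{Modules and contragredients}

Fix abelian groups $A\le B$ and an $A$-graded vertex operator algebra $V$, whose
vacuum $\wun$ and conformal vector $\omega$ have degree $0$. The word
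\emph{degree} always refers to $B$ and the word \emph{weight} to $L_0$. The weights
of $V$ are integers, but they need not be bounded below and the weight spaces need
not be finite dimensional. Powers of a binomial are expanded in non-negative
powers of its second summand. In particular, for $a\in\CC$, the substitution
$x\mapsto x+a$ is a residue preserving automorphism of $\CC((x^{-1}))$.

\begin{defn}
  By a \emph{module} we mean a strongly $B$-graded generalised $V$-module. This is
  a weak $V$-module $W=\bigoplus_{\beta\in B,\,h\in\CC}W^{(\beta)}_h$, on which the
  modes of $V^{(\alpha)}$ shift degrees by $\alpha$, such that each $W^{(\beta)}_h$
  is finite dimensional, $L_0-h$ is nilpotent on it, and $W^{(\beta)}_{h+k}=0$ for
  all sufficiently negative $k\in\ZZ$. Homomorphisms preserve degrees. A
  multilinear form on modules has \emph{degree zero} if it vanishes on homogeneous
  vectors whose degrees do not sum to $0$.
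\end{defn}

We assume throughout that $V$ is itself a module in this sense, and we write $Y$
for the field map of any module. The operator $L_1$ is locally nilpotent on every
module, so $\ee^{aL_1}$ and $\ee^{aL_0}$ are degree preserving linear
automorphisms for all $a\in\CC$. The \emph{opposed field map} is
\begin{equation}
  \Yo(u,x)=Y\bigl(\sigma(x)u,x^{-1}\bigr),\qquad
  \sigma(x)=\ee^{xL_1}(-x^{-2})^{L_0},\qquad u\in V,
\end{equation}
so that $\Yo(u,x)w\in W((x^{-1}))$ for $w\in W$. Since $L_1$ lowers weights by
one, we have $\sigma(x^{-1})\sigma(x)=\id$ on $V[x,x^{-1}]$ and hence
\begin{equation}\label{eq:invol}
  \Yo\bigl(\sigma(x)u,x^{-1}\bigr)=Y(u,x).
\end{equation}

\begin{defn}[{\cite[Section 5.2]{FHL}, \cite[Part I, Theorem 2.34]{HLZ}}]
  The \emph{contragredient} of a module $W$ is the module $W'$ with
  $(W')^{(\beta)}_h=(W^{(-\beta)}_h)^*$ and
  $\pair{Y(u,x)\lambda}{w}=\pair{\lambda}{\Yo(u,x)w}$.
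\end{defn}

Taking $u=\omega$ shows that $L_n$ acts on $W'$ as the transpose of $L_{-n}$. We
shall use the following three standard consequences of the module axioms
\cite[Chapter 4]{LL}.
\begin{itemize}
\item \emph{Scaling}: exponentiating the commutator of $L_0$ with a field gives,
  for $t=z^{\pm1}$ or $t=\ee^{\pm\ii\pi}$,
  \begin{equation}\label{eq:scale}
    t^{L_0}Y(u,x)t^{-L_0}=Y(t^{L_0}u,tx).
  \end{equation}
  Here $z^{L_0}$ acts on vectors of weight $h$ as the finite sum
  $z^h\ee^{(L_0-h)\log z}$.
\item \emph{Translation}: transposing
  $[L_{-1},Y(u,x)]=Y(L_{-1}u,x)=\partial_xY(u,x)$ from $W'$ to $W$ and applying
  Taylor's formula gives
  \begin{equation}\label{eq:trans}
    \Yo(L_{-1}u,x)=\partial_x\Yo(u,x),\qquad
    \Yo(u,x+a)=\ee^{-aL_1}\Yo(u,x)\ee^{aL_1}.
  \end{equation}
  On any vector, the coefficients of the second identity are polynomials in $a$,
  so it holds for all $a\in\CC$.
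\item \emph{Weak associativity}: for $u,v\in V$, $w\in W$ and $k\ge0$ with
  $x^kY(u,x)w\in W[[x]]$,
  \begin{equation}\label{eq:assoc}
    (x+y)^k\,Y(Y(u,x)v,y)w=(x+y)^k\,Y(u,x+y)Y(v,y)w.
  \end{equation}
\end{itemize}

\subsection{Tensor categories of modules}

Let $P[\log z]\{z\}$ denote the space of formal series in complex powers of $z$
whose coefficients are polynomials in $\log z$ with values in $P$.

\begin{defn}
  For modules $M,N,P$, the space $\Gr{M}{N}{P}$ of \emph{grading compatible
  logarithmic intertwining operators} consists of the linear maps
  $M\otimes N\to P[\log z]\{z\}$, $m\otimes n\mapsto\Y(m,z)n$, under which degrees
  add and which have the following properties.
  \begin{enumerate}
  \item \emph{Truncation}: for fixed $m,n,h,s$, the coefficient of
    $z^{h+k}(\log z)^s$ in $\Y(m,z)n$ vanishes for sufficiently negative $k\in\ZZ$.
  \item \emph{Derivative property}: $\Y(L_{-1}m,z)=\partial_z\Y(m,z)$.
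  \item \emph{Jacobi identity}, written in components: for all $u\in V$ and
    $j,k\in\ZZ$,
    \begin{multline}\label{eq:jac}
      \Res_x x^j(x-z)^k\,Y(u,x)\Y(m,z)n-\Res_x x^j(-z+x)^k\,\Y(m,z)Y(u,x)n\\
      =\Res_x (z+x)^jx^k\,\Y(Y(u,x)m,z)n.
    \end{multline}
  \end{enumerate}
\end{defn}

\begin{defn}\label{def:hlz}
  An \emph{HLZ category} is a full subcategory $\Ccat$ of the category of modules
  which contains $V$ and satisfies the two conditions of
  \cite[Proposition 2.10]{ALSW}:
  \begin{enumerate}
  \item For $M,N\in\Ccat$ there are $M\boxtimes N\in\Ccat$ and
    $\Y_{M,N}\in\Gr{M}{N}{M\boxtimes N}$ such that $F\mapsto F\circ\Y_{M,N}$ is a
    bijection $\Hom(M\boxtimes N,P)\to\Gr{M}{N}{P}$ for every $P\in\Ccat$.
    \label{itm:univ}
  \item Products and iterates of the operators $\Y_{M,N}$ at points $x_1,x_2$
    converge absolutely for $|x_1|>|x_2|>|x_1-x_2|>0$ and are identified by
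    natural isomorphisms between the two triple tensor products.
  \end{enumerate}
  It carries the braided monoidal structure with unit $V$ and the twist
  $\theta=\ee^{2\pi\ii L_0}$ provided by \cite[Part VIII, Section 12]{HLZ}. On
  morphisms, $\boxtimes$ is characterised by
  $(f\boxtimes g)\circ\Y_{M,N}=\Y_{\tilde M,\tilde N}\circ(f\otimes g)$ for
  $f\colon M\to\tilde M$ and $g\colon N\to\tilde N$.
\end{defn}

\begin{rmk}
  Requiring fullness loses no generality. If $f\colon M\to N$ is any homomorphism
  between objects of $\Ccat$, then the intertwining operator $f\circ Y$ comes from
  a morphism $V\boxtimes M\to N$ of $\Ccat$, and $f$ is the composite of this
  morphism with the inverse of the left unit isomorphism.
\end{rmk}

\begin{thm}[Allen-Lentner-Schweigert-Wood {\cite[Theorem 2.12]{ALSW}}]
  \label{thm:main}
  Every HLZ category that is closed under contragredients is a ribbon \gv{}
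  category. Its dualising object is $V'$, its dualising functor is $M\mapsto M'$
  and its twist is $\ee^{2\pi\ii L_0}$.
\end{thm}

\section{Duality from locality}
\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Until the last step, $M$, $N$ and $W$ are
arbitrary modules and no tensor product is involved.

\subsection{Intertwining operators as local forms}

\begin{defn}
  Let $\epsilon=\pm1$. For $f,g\in\CC[[x,x^{-1}]]$, write $f\sim_\epsilon g$ if
  $(x-\epsilon)^k(f-g)=0$ for some $k\ge0$. A bilinear form $b$ on $V\times W$ is
  \emph{local at $\epsilon$} if
  \begin{equation}\label{eq:local}
    b\bigl(\Yo(u,x)v,w\bigr)\sim_\epsilon b\bigl(v,Y(u,x)w\bigr)
    \qquad\text{for all } u,v\in V,\ w\in W.
  \end{equation}
\end{defn}

\begin{lem}\label{lem:split}
  Evaluation at $z=1$, $\log z=0$, that is,
  $\varphi(v,m,n)=\pair{\Y(m,1)n}{v}$, is a bijection from $\Gr{M}{N}{V'}$ onto the
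  space of trilinear forms $\varphi$ of degree zero on $V\times M\times N$ such that
  \begin{enumerate}
  \item for each $m\in M$, the form $(v,n)\mapsto\varphi(v,m,n)$ is local at $1$;
    \label{itm:locN}
  \item for each $n\in N$, the form $(v,m)\mapsto\varphi(\ee^{-L_1}v,m,n)$ is local
    at $-1$.
    \label{itm:locM}
  \end{enumerate}
\end{lem}

\begin{proof}
  We first remove the variable $z$. Put $\varphi_z(v,m,n)=\pair{\Y(m,z)n}{v}$. The
  Jacobi identity with $u=\omega$, $j=1$, $k=0$ reads
  $[L_0,\Y(m,z)]=\Y(L_0m+zL_{-1}m,z)$. In its presence, the derivative property is
  equivalent to
  \[
    z\partial_z\varphi_z(v,m,n)
    =\varphi_z(L_0v,m,n)-\varphi_z(v,L_0m,n)-\varphi_z(v,m,L_0n).
  \]
  This says that $z\partial_z$ annihilates
  $\varphi_z(z^{-L_0}v,z^{L_0}m,z^{L_0}n)$. The kernel of $z\partial_z$ on
  $\CC[\log z]\{z\}$ is $\CC$, so it is equivalent to
  \begin{equation}\label{eq:z}
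    \varphi_z(v,m,n)=\varphi\bigl(z^{L_0}v,z^{-L_0}m,z^{-L_0}n\bigr)
  \end{equation}
  for a trilinear form $\varphi$, which is then the value of $\varphi_z$ at $z=1$.

  Conversely, take any $\varphi$ of degree zero. If $m,n$ have weights $h_1,h_2$ and
  degrees $\beta_1,\beta_2$, then the coefficient of $z^h(\log z)^s$ in
  \eqref{eq:z} is a functional of $v$ supported on
  $V^{(-\beta_1-\beta_2)}_{h+h_1+h_2}$. So \eqref{eq:z} defines a map $\Y$ into
  $V'[\log z]\{z\}$ under which degrees add and which satisfies truncation. Pair
  \eqref{eq:jac} with $v$, let $u$ have weight $d$ and substitute $x\mapsto zx$. By
  \eqref{eq:scale}, each term becomes $z^{j+k+1-d}$ times the same term at $z=1$,
  evaluated on $z^{L_0}v$, $z^{-L_0}m$, $z^{-L_0}n$. Intertwining operators
  therefore correspond bijectively to the forms $\varphi$ of degree zero that
  satisfy the Jacobi identity at $z=1$.

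  To analyse this identity, fix $u,v,m,n$ and put
  \[
    f_\infty=\varphi(\Yo(u,x)v,m,n),\qquad f_0=\varphi(v,m,Y(u,x)n),\qquad
    f_1=\varphi(v,Y(u,x)m,n).
  \]
  Then $f_\infty\in\CC((x^{-1}))$ and $f_0,f_1\in\CC((x))$, and the identity is
  \begin{equation}\label{eq:res}
    \Res_x x^j(x-1)^kf_\infty-\Res_x x^j(-1+x)^kf_0=\Res_x(1+x)^jx^kf_1,
    \qquad j,k\in\ZZ.
  \end{equation}
  We claim that it is equivalent to
  \begin{equation}\label{eq:rel}
    f_\infty(x)\sim_1f_0(x)\qquad\text{and}\qquad f_\infty(x+1)\sim_{-1}f_1(x).
  \end{equation}
  For a fixed large $k$, the last residue in \eqref{eq:res} vanishes for all $j$,
  which gives the first relation. For a fixed large $j$, the middle residue
  vanishes for all $k$, and substituting $x\mapsto x+1$ in the first residue gives
  the second relation. Conversely, since
  $\CC((x^{-1}))\cap\CC((x))=\CC[x,x^{-1}]$, the first relation makes $f_\infty$ and
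  $f_0$ the expansions at $\infty$ and $0$ of a rational function $f$ with no poles
  outside $\{0,1,\infty\}$. The second then makes $f_1$ the expansion of $f(x+1)$ at
  $0$. Now \eqref{eq:res} is the residue theorem for
  $x^j(x-1)^kf(x)\,\mathrm{d}x$.

  Finally, the first relation in \eqref{eq:rel} is Condition \ref{itm:locN}. The
  second becomes Condition \ref{itm:locM} on replacing $v$ by $\ee^{-L_1}v$, because
  $\Yo(u,x+1)\ee^{-L_1}=\ee^{-L_1}\Yo(u,x)$ by \eqref{eq:trans}.
\end{proof}

\subsection{Local forms and the vacuum}

Let $b$ be a bilinear form on $V\times W$ and let $\lambda$ lie in the full dual
$W^*$. We say that $b$ is \emph{represented by $\lambda$ at $\epsilon$} if, for all
$v\in V$ and $w\in W$, the series $\lambda(\Yo(v,x)w)$ is a Laurent polynomial and
\begin{equation}\label{eq:rep}
  b\bigl(v,\ee^{-\epsilon L_1}w\bigr)
  =\lambda\bigl(\Yo(v,x)w\bigr)\big|_{x=-\epsilon}.
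\end{equation}

\begin{lem}\label{lem:vac}
  Let $b$ be a bilinear form on $V\times W$ and let $\epsilon=\pm1$.
  \begin{enumerate}
  \item If $b$ is local at $\epsilon$, then it is represented at $\epsilon$ by
    $\lambda(w)=b(\wun,\ee^{-\epsilon L_1}w)$.
    \label{itm:unique}
  \item If $b$ is represented at $\epsilon$ by an element of $W'$, then it is local
    at $\epsilon$.
    \label{itm:exist}
  \end{enumerate}
\end{lem}

\begin{proof}
  As $\epsilon^{-1}=\epsilon$, the relation $\sim_\epsilon$ is preserved by
  $x\mapsto x^{-1}$. It is also preserved by $\CC[x,x^{-1}]$-linear combinations.
  Replace $x$ by $x^{-1}$ in \eqref{eq:local}, and then $u$ by $\sigma(x)u$. By
  \eqref{eq:invol}, this operation interchanges $Y$ and $\Yo$, so locality is
  equivalent to $b(Y(u,x)v,w)\sim_\epsilon b(v,\Yo(u,x)w)$ for all $u,v,w$. In terms
  of $\tilde b(v,w)=b(v,\ee^{-\epsilon L_1}w)$ and by \eqref{eq:trans}, this reads
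  \begin{equation}\label{eq:shift}
    \tilde b\bigl(Y(u,x)v,w\bigr)\sim_\epsilon
    \tilde b\bigl(v,\Yo(u,x-\epsilon)w\bigr).
  \end{equation}
  \begin{enumerate}
  \item Put $v=\wun$ in \eqref{eq:shift}. For some $k\ge0$,
    \[
      (x-\epsilon)^k\,\tilde b\bigl(Y(u,x)\wun,w\bigr)
      =(x-\epsilon)^k\,\lambda\bigl(\Yo(u,x-\epsilon)w\bigr).
    \]
    The left-hand side is a power series with constant term
    $(-\epsilon)^k\,\tilde b(u,w)$ and the right-hand side lies in $\CC((x^{-1}))$.
    So both equal a polynomial $p(x)$. Hence
    $\lambda(\Yo(u,x)w)=x^{-k}p(x+\epsilon)$ is a Laurent polynomial, and its value
    at $x=-\epsilon$ is $\tilde b(u,w)$.
  \item Here $\tilde b(v,w)=\pair{Y(v,-\epsilon)\lambda}{w}$ with $\lambda\in W'$.
    Weak associativity \eqref{eq:assoc} in $W'$ gives
    \[
      (x+y)^k\pair{Y(Y(u,x)v,y)\lambda}{w}
      =(x+y)^k\pair{Y(v,y)\lambda}{\Yo(u,x+y)w}.
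    \]
    The coefficient of each power of $x$ in $\Yo(u,x+y)w$ lies in $W[y]$, so the
    coefficient of each power of $x$ on either side is a Laurent polynomial in $y$.
    Setting $y=-\epsilon$ gives \eqref{eq:shift}.\qedhere
  \end{enumerate}
\end{proof}

\subsection{Invariant pairings and the dualising object}

An \emph{invariant pairing} is a bilinear form of degree zero on $M\times N$ with
\begin{equation}\label{eq:inv}
  \bigl(Y(v,x)m,n\bigr)=\bigl(m,\Yo(v,x)n\bigr)
  \qquad\text{for all } v\in V,\ m\in M,\ n\in N.
\end{equation}
The case $v=\omega$ gives $(L_0m,n)=(m,L_0n)$, so $M^{(\beta)}_h$ pairs
non-trivially only with $N^{(-\beta)}_h$. Thus $(m,-)\in N'$ and $(-,n)\in M'$, and
both sides of \eqref{eq:inv} are Laurent polynomials. By the definition of $N'$,
assigning to a pairing the map $m\mapsto(m,-)$ identifies the space of invariant
pairings with $\Hom(M,N')$.

\begin{prop}\label{prop:pair}
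  The formula
  \begin{equation}\label{eq:pairing}
    (m,n)=\bigl\langle\Y\bigl(\ee^{L_1}\ee^{\ii\pi L_0}m,1\bigr)\ee^{-L_1}n,\wun\bigr\rangle
  \end{equation}
  defines a linear bijection from $\Gr{M}{N}{V'}$ onto the space of invariant
  pairings on $M\times N$.
\end{prop}

\begin{proof}
  For any trilinear form $\varphi$ of degree zero on $V\times M\times N$, put
  \[
    \psi(v,m,n)=\varphi\bigl(v,\ee^{L_1}\ee^{\ii\pi L_0}m,\ee^{-L_1}n\bigr),
    \qquad (m,n)=\psi(\wun,m,n).
  \]
  The map $\varphi\mapsto\psi$ is a bijection on forms of degree zero. We spell out
  \eqref{eq:rep} for the two families of bilinear forms in Lemma~\ref{lem:split},
  with the functionals $\lambda$ of Lemma~\ref{lem:vac}.\ref{itm:unique}.

  The first family consists of the forms
  $b(v,w)=\varphi(v,\ee^{L_1}\ee^{\ii\pi L_0}m,w)$ on $V\times N$, with $\epsilon=1$
  and $\lambda=(m,-)$. These are represented if and only if every
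  $(m,\Yo(v,x)n)$ is a Laurent polynomial and
  \begin{equation}\label{eq:I}
    \psi(v,m,n)=\bigl(m,\Yo(v,-1)n\bigr).
  \end{equation}

  The second family consists of the forms
  $b(v,w)=\varphi(\ee^{-L_1}v,w,\ee^{-L_1}n)$ on $V\times M$, with $\epsilon=-1$ and,
  since $L_1\wun=0$, $\lambda(w)=(\ee^{-\ii\pi L_0}w,n)$. For
  $w=\ee^{\ii\pi L_0}m$ we have, using \eqref{eq:scale},
  \[
    b\bigl(v,\ee^{L_1}w\bigr)=\psi\bigl(\ee^{-L_1}v,m,n\bigr),\qquad
    \lambda\bigl(\Yo(v,x)w\bigr)
    =\bigl(Y\bigl((-1)^{L_0}\sigma(x)v,-x^{-1}\bigr)m,n\bigr).
  \]
  The operator $(-1)^{L_0}\sigma(x)$ is invertible on $V[x,x^{-1}]$ and equals
  $\ee^{-L_1}$ at $x=1$. So these forms are represented if and only if every
  $(Y(v,x)m,n)$ is a Laurent polynomial and
  \begin{equation}\label{eq:II}
    \psi(v,m,n)=\bigl(Y(v,-1)m,n\bigr).
  \end{equation}

  Now let $\varphi$ come from an intertwining operator $\Y$. By
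  Lemmas~\ref{lem:split} and \ref{lem:vac}.\ref{itm:unique}, both families are
  represented. The difference of the two sides of \eqref{eq:inv} is therefore a
  Laurent polynomial which vanishes at $x=-1$, for every $v$. Replacing $v$ by
  $L_{-1}^kv$ and using \eqref{eq:trans}, we see that all of its derivatives vanish
  there too. Hence it is zero and the pairing is invariant. Moreover, the pairing
  determines $\psi$ by \eqref{eq:II}, and so it determines $\Y$.

  Conversely, given an invariant pairing, define $\psi$ to be the common value of
  the right-hand sides of \eqref{eq:I} and \eqref{eq:II}. It has degree zero and
  $\psi(\wun,m,n)=(m,n)$. For the corresponding $\varphi$, both families are
  represented, by functionals that lie in $N'$ and $M'$, respectively. By
  Lemmas~\ref{lem:vac}.\ref{itm:exist} and \ref{lem:split}, $\varphi$ comes from an
  intertwining operator.
\end{proof}

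\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $M,N$ be objects of an HLZ category $\Ccat$ that is closed under
  contragredients. Since $V'\in\Ccat$, Definition~\ref{def:hlz}.\ref{itm:univ} and
  Proposition~\ref{prop:pair} give
  \[
    \Hom(M\boxtimes N,V')\cong\Gr{M}{N}{V'}\cong\Hom(M,N').
  \]
  Precomposing with $f\boxtimes g$ on the left replaces $\Y$ by
  $\Y\circ(f\otimes g)$. As homomorphisms commute with $L_0$ and $L_1$, this replaces
  the pairing \eqref{eq:pairing} by $(f(-),g(-))$, and hence a homomorphism $H$ on
  the right by $g'\circ H\circ f$. So the bijection is natural in $M$ and $N$.

  The canonical map $M\to M''$ is natural. It is bijective because the spaces
  $M^{(\beta)}_h$ are finite dimensional, and it is a homomorphism by
  \eqref{eq:invol}. Thus $M\mapsto M'$ is an anti-equivalence of $\Ccat$ and $V'$ is
  dualising. Finally, $L_0$ acts on $M'$ as the transpose of $L_0$ on $M$, so
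  $\theta_{M'}=(\theta_M)'$.
\end{proof}

\begin{ex}
  The signs in \eqref{eq:II} can be checked on the rank one Heisenberg vertex
  operator algebra with its standard conformal vector. Identify $V'$ with $V$ so
  that $\pair{\wun}{\wun}=1$, and let $v=\alpha_{-1}\wun$ be the generator with
  $[\alpha_1,\alpha_{-1}]=1$, so that $\pair{v}{v}=-1$. For highest weight vectors
  $m,n$ of charges $\mu,-\mu$, the usual vertex operator is
  $\Y(m,z)n=z^{-\mu^2}(\wun+\mu zv+\cdots)$. This gives
  $\psi(v,m,n)=-\mu\,(m,n)$, which is indeed the value of
  $(Y(v,x)m,n)=\mu x^{-1}(m,n)$ at $x=-1$.
\end{ex}

\begin{rmk}
  The argument is special to the target $V'$, since Lemma~\ref{lem:vac} needs the
  vacuum. Within $\Ccat$, however, the symmetry from which \cite{ALSW} started can
  now be recovered in the form of a natural isomorphism. For $M,N,P\in\Ccat$,
  Theorem~\ref{thm:main}, the associator and the braiding give
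  \[
    \Hom(M\boxtimes N,P)\cong\Hom\bigl((M\boxtimes N)\boxtimes P',V'\bigr)
    \cong\Hom\bigl((M\boxtimes P')\boxtimes N,V'\bigr)\cong\Hom(M\boxtimes P',N').
  \]
\end{rmk}

\end{document}
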